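\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wtd}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\LAff}{\operatorname{LAff}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Strict comparison, uniform property $\Gamma$\\ and stable rank one}
\author{Claude}
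\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of H.~Lin's theorem that a separable simple \CA\ with strict comparison and
uniform property $\Gamma$ has stable rank one, tracial approximate oscillation zero, property (TM)
and a surjective rank map.
Stable rank one is obtained by a direct perturbation argument, which applies to every simple \CA\
with strict comparison and a nonzero densely defined 2-quasitrace.
The other conclusions, and the passage of uniform property $\Gamma$ to hereditary \SCA s,
come from one lemma. We assume neither a unit nor that quasitraces are traces.
\end{abstract}

\section{Introduction}

Uniform property $\Gamma$ first appeared in the work of Castillejos, Evington, Tikuisis, White and Winter
on nuclear dimension \cite{CETWW}. For unital separable simple nuclear \CA s, it combines with
strict comparison to give $\Z$-stability \cite{CETW}.
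Lin \cite{LinG} found that the same two conditions have strong consequences without nuclearity.
His main theorem (Theorem 3.7 of \cite{LinG}) says that, if a separable simple \CA\ $A$ satisfies both,
then the rank map $\Gamma:\Cu(A)\to\LAff_+(\wtd{QT}(A))$ is surjective, and $A$ has tracial approximate
oscillation zero, stable rank one and property (TM). He deduced that uniform property $\Gamma$ then passes to
hereditary \SCA s.

The proof in \cite{LinG} constructs matrix units in a tracial ultrapower, proves surjectivity through a
divisibility property, and obtains oscillation zero by an induction. Stable rank one and property (TM) are then
quoted from the main theorem of Fu and Lin \cite{FL}, which rests on a detailed study of the sequence algebra and of its
quotient by the quasitrace kernel ideal.
The hypotheses have since been weakened. Lin \cite{LinS} showed that strict comparison and surjectivity of the rank map
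suffice, and Thiel \cite{Th26} gave a short proof that strict comparison \emph{by traces} implies
this surjectivity. These routes to stable rank one still pass through oscillation zero and \cite{FL}.
In the opposite direction, stable rank one implies surjectivity \cite{Th20,APRT} and oscillation zero \cite{Fu}.

In this note we prove Lin's theorem (Theorem \ref{Tmain}) without any of these results. The proof uses only basic facts on
Cuntz comparison and quasitraces, listed in Section 2.
The main point is that stable rank one has a direct proof, with no divisibility, oscillation or sequence algebras
(Theorem \ref{Tsr}). Let $f$ be a positive element which annihilates some positive $d\ne0$.
If the rank of $z$ is less than half of the rank of $d$, we write down an invertible $g$ with $gf\approx(1+z)f$.
Multiplication by an invertible element does not change ranks, so this step can be repeated any number of times with the same $d$.
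In a simple \CA\ the sums of such elements $z$ are dense, and stable rank one follows.
In this generality Theorem \ref{Tsr} appears to be new. For $\sigma$-unital algebras whose quasitraces are traces,
it can also be obtained by combining \cite{Th26}, \cite{LinS} and \cite{FL}.

For the rest of Lin's theorem, uniform property $\Gamma$ serves only to replace a positive contraction by an approximate projection with
nearly the same quasitraces (Lemma \ref{Lproj}); the formula for doing so is taken from \cite{CETWW}.
The same lemma shows that uniform property $\Gamma$ passes to hereditary \SCA s, even without strict comparison (Theorem \ref{Ther}).
We end with Lin's application to $\Z$-stability (Theorem \ref{TZ}). There, as in \cite{LinG}, the
absorption theorems for nuclear \CA s are quoted, and we claim no simplification of them.

\section{Preliminary}

\begin{nota}
For a \CA\ $A$, we write $A_+^{\bf 1}$ for the positive contractions, $\Ped(A)$ for the Pedersen ideal, and
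$\wtd A$ for the minimal unitization. We identify $A$ with $A\otimes e_{1,1}\subset A\otimes\K$.
The hereditary \SCA\ generated by $a\ge 0$ is $\Her(a)$.
Recall that $\Ped(A)$ is the smallest dense ideal of $A$, and that it contains $\Her(a)$ for every $a\in\Ped(A)_+$
(5.6 of \cite{Ped}).
Stable rank one means that the group $GL(\wtd A)$ of invertible elements is dense in $\wtd A$.

For $\ep>0$, let $f_\ep:\R\to[0,1]$ be $0$ on $(-\infty,\ep/2]$, affine on $[\ep/2,\ep]$ and $1$ on $[\ep,\infty)$.
Thus $f_{\ep/2}f_\ep=f_\ep$.
\end{nota}

\begin{df}
For $a,b\in(A\otimes\K)_+$, the relation $a\lesssim b$ means that $a$ is a norm limit of elements $x^*bx$.
The class of $a$ in the Cuntz semigroup $\Cu(A)$ is $[a]$.
One has $[x^*x]=[xx^*]$, and $a\lesssim b$ if $a\in\Her(b)$. Also $[a+b]\le[a]+[b]$, with equality if $ab=0$.
\end{df}

\begin{df}\label{Dqt}
Let $\wtd{QT}(A)$ be the cone of lower semicontinuous 2-quasitraces on $A\otimes\K$ which are finite on $\Ped(A\otimes\K)$,
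with the topology of pointwise convergence on that ideal. Let $QT(A)$ consist of those $\tau$ with $\|\tau|_A\|=1$.
For $a\in(A\otimes\K)_+$ put
\[
\wh a(\tau)=\tau(a)\quad\text{and}\quad \wh{[a]}(\tau)=d_\tau(a)=\lim_{\ep\to0}\tau(f_\ep(a)).
\]
We call $\wh{[a]}$ the rank of $a$. It is additive and order preserving on $\Cu(A)$.

A 2-quasitrace is order preserving, is linear on commutative \SCA s, and satisfies $\tau(x^*x)=\tau(xx^*)$.
If it is bounded, then $|\tau(a)-\tau(b)|\le\|\tau\|\|a-b\|$ for self-adjoint $a,b$.
A bounded 2-quasitrace on $M_m(A)$ is determined by its restriction to $A$.
For these facts see II.2 and II.4 of \cite{BH}, and Section 3 of \cite{Ha}.
\end{df}

We will also use the following standard facts.

\begin{prop}\label{Pfacts}
Let $A$ be a \CA.
\begin{enumerate}
\item[(1)] {\rm (Proposition 2.4 of \cite{R92})} If $a,b\in A_+$, $a\lesssim b$ and $\ep>0$, then there is $w\in A$ with
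$w^*w=f_\ep(a)$ and $ww^*\in\Her(b)$.
\item[(2)] The polar decomposition of $x\in A\otimes\K$ induces an isomorphism $\Her(x^*x)\to\Her(xx^*)$ which preserves
every $\tau\in\wtd{QT}(A)$.
\item[(3)] {\rm (Glimm's lemma; Proposition 3.10 of \cite{RR})} If $A$ is simple and non-elementary and $0\ne d\in A_+$,
then $3[b]\le[d]$ for some nonzero $b\in\Ped(A)_+$.
\item[(4)] {\rm (\cite{CEI}, and Section 4 of \cite{ERS})} Increasing sequences in $\Cu(A)$ have suprema, and each $d_\tau$ preserves them.
\end{enumerate}
\end{prop}

\begin{df}\label{DS}
Let $A$ be simple with $\wtd{QT}(A)\ne\{0\}$. Every nonzero $\tau\in\wtd{QT}(A)$ is then faithful.
Fix a nonzero $e_0\in\Ped(A)_+^{\bf 1}$ and put
\[
S=\{\tau\in\wtd{QT}(A):\tau(e_0)=1\},\qquad \|x\|_{2,S}=\sup_{\tau\in S}\tau(x^*x)^{1/2}.
\]
The set $S$ is a compact convex basis of the cone (see Section 4 of \cite{ERS}).
\emph{All inequalities between functions are understood pointwise on $S$.}
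If $a\in\Ped(A\otimes\K)_+$, then $\wh a$ is continuous and $\wh{[a]}$ is bounded on $S$.
By compactness, for $g\in C(S,\R)$ and $a\in(A\otimes\K)_+$,
\begin{equation}\label{Dini}
g<\wh{[a]}\quad\text{implies}\quad g<\wh{f_\dt(a)}\ \text{ for some }\dt>0.
\end{equation}

Let $S'\subset\wtd{QT}(A)\setminus\{0\}$ be another compact set which meets every ray, for instance
$\overline{QT(\Her(e))}^w$ with $0\ne e\in\Ped(A\otimes\K)_+$. Then $\wh{e_0}$ is bounded and bounded away from zero on $S'$.
Hence none of the properties defined below changes when $S$ is replaced by $S'$.
\end{df}

\begin{df}
An algebra $A$ as in \ref{DS} has \emph{strict comparison} if $\wh{[a]}<\wh{[b]}$ implies $a\lesssim b$ for all
$a,b\in(A\otimes\K)_+$.

Let $\Aff(S)$ be the space of continuous affine real functions on $S$.
By restriction to $S$, we identify $\LAff_+(\wtd{QT}(A))$ with the set consisting of $0$ and the suprema of increasing sequences of strictly positive
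functions in $\Aff(S)$. The \emph{rank map} $\Gamma:\Cu(A)\to\LAff_+(\wtd{QT}(A))$ sends $[a]$ to $\wh{[a]}$.
\end{df}

\begin{df}[Definitions 4.1, 5.1 and 8.1 of \cite{FL}]
Let $A$ be separable and as in \ref{DS}, with strict comparison. The oscillation of $b\in\Ped(A\otimes\K)_+$ is
\[
\omega(b)=\inf_{c\in\Her(b)_+^{\bf 1}}\ \sup_{\tau\in S}\,\big(d_\tau(b)-\tau(c)\big).
\]
The algebra $A$ has \emph{tracial approximate oscillation zero} if, for every $a\in\Ped(A\otimes\K)_+^{\bf 1}$ and $\ep>0$,
some $b\in\Her(a)_+^{\bf 1}$ satisfies $\|a-b\|_{2,S}<\ep$ and $\omega(b)<\ep$.
It has \emph{property (TM)} if, for all such $a$ and $\ep$ and all $n\in\N$, some completely positive contractive order zero map
$\phi:M_n\to\Her(a)$ satisfies $\|a-\phi(1_n)a\|_{2,S}<\ep$.
\end{df}

\section{Stable rank one}

In this section $A$ need not be separable, and uniform property $\Gamma$ plays no role.
The reduction to zero divisors goes back to R\o rdam \cite{R91}, and the product \eqref{Eg} is modelled on the
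elementary matrices of the Whitehead lemma. Compare also the factorizations into nilpotent elements in \cite{Rob} and \cite{FLL}.

\begin{lem}\label{Lstep}
Let $A$ be a simple \CA\ with $\wtd{QT}(A)\ne\{0\}$ and strict comparison.
Let $f\in 1+A\subset\wtd A$ be a positive contraction, and let $d\in A_+$ satisfy $fd=0$.
If $z\in A$ and $2\wh{[z^*z]}<\wh{[d]}$, then $(1+z)f$ lies in the closure of $GL(\wtd A)f$.
\end{lem}

\begin{proof}
Let $0<\ep<1$. Put
\[
h=f^2+zz^*\in 1+A\quad\text{and}\quad k=(\ep^4-h)_+\in A.
\]
Since $\ep^4 1\le k+h$ and $fd=0$, we have $\ep^4d^2\le dkd+dzz^*d$. Therefore
\begin{equation}\label{Eroom}
[d]\le[k]+[z^*z].
\end{equation}
The hypothesis forces $\wh{[z^*z]}$ to be finite, so \eqref{Eroom} gives $\wh{[z^*z]}<\wh{[k]}$. By strict comparison, $z^*z\lesssim k$.
By \ref{Pfacts}(1), there is $w\in A$ with $w^*w=f_{\ep^2}(z^*z)$ and $ww^*\in\Her(k)$.
Then $\|w\|\le1$ and $(h-\ep^4)_+w=0$, so $\|w^*hw\|\le\ep^4$. Thus
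\begin{equation}\label{Ew}
\|w^*f\|\le\ep^2,\qquad\|w^*z\|\le\ep^2,\qquad\|zw^*w-z\|\le\ep.
\end{equation}
Define
\begin{equation}\label{Eg}
g=(1+\ep^{-1}zw^*)(1+\ep w)=1+zw^*w+\ep w+\ep^{-1}zw^*.
\end{equation}
The second factor is invertible because $\|\ep w\|<1$. The first is invertible because $\ep^{-1}zw^*$ has the same spectral radius as
$\ep^{-1}w^*z$, which is at most $\ep$. So $g\in GL(\wtd A)$, and by \eqref{Ew},
\[
\|gf-(1+z)f\|\le\|zw^*w-z\|+\ep+\ep^{-1}\|z\|\|w^*f\|\le(2+\|z\|)\ep.\qedhere
\]
\end{proof}

\begin{thm}\label{Tsr}
Every simple \CA\ $A$ with $\wtd{QT}(A)\ne\{0\}$ and strict comparison has stable rank one.
\end{thm}

\begin{proof}
Algebras of compact operators have stable rank one, so assume that $A$ is non-elementary. Put $G=GL(\wtd A)$.
The nonzero scalar multiples of elements of $1+A$ are dense in $\wtd A$. It is therefore enough to show that each non-invertible
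$x\in1+A$ lies in $\overline G$. Replacing $x$ by $x^*$ if necessary, we may assume that $|x|$ is not invertible.
Let $0<\dt<1$ and put
\[
f=f_\dt(|x|)\in1+A\quad\text{and}\quad d=(\dt/2-|x|)_+\in A.
\]
Then $d\ne0$, $fd=0$ and $\|x-xf\|\le\dt$.

Let $N=\{z\in A:2\wh{[z^*z]}<\wh{[d]}\}$. This set is invariant under left and right multiplication by $\wtd A$, and it contains a nonzero element
by \ref{Pfacts}(3). Since $A$ is simple, the finite sums of elements of $N$ are dense in $A$.

Let $X$ be the closure of $Gf$. For $g\in G$ and $z\in N$, Lemma \ref{Lstep} applies to $g^{-1}z\in N$ and gives
\[
gf+zf=g(1+g^{-1}z)f\in gX=X.
\]
Hence $X+zf\subset X$ for every $z\in N$. Starting from $f\in X$, we obtain $(1+z_1+\cdots+z_m)f\in X$ for all $z_1,\dots,z_m\in N$.
As $X$ is closed, $xf\in X$.

Finally, $X\subset\overline G$, because $f+t\in G$ for all $t>0$. So $x$ is within $\dt$ of $\overline G$, and $\dt$ was arbitrary.
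\end{proof}

\begin{rem}
Strict comparison was used only to pass from \eqref{Eroom} to $z^*z\lesssim k$.
Suppose instead that $\Cu(A)$ has weak cancellation, that is, $r+t\ll s+t$ implies $r\le s$, where $\ll$ is compact containment.
Then the same proof works with $N=\{z\in A:2[z^*z]\ll[d]\}$, which contains a nonzero element by \ref{Pfacts}(3) applied to a nonzero $f_\ep(d)$.
Together with Theorem 4.3 of \cite{RW}, this shows that a simple \CA\ has stable rank one if and only if its Cuntz semigroup has weak cancellation.
\end{rem}

\section{Uniform property $\Gamma$}

From now on $A$ is separable and simple, $\wtd{QT}(A)\ne\{0\}$, and $\varpi$ is a free ultrafilter on $\N$.

\begin{df}[cf.\ Definition 2.1 of \cite{CETWW} and Definition 3.1 of \cite{LinG}]\label{DG}
Let $B$ be a nonzero hereditary \SCA\ of $A\otimes\K$ such that $L_B:=\sup_{\tau\in S}\|\tau|_B\|$ is finite. Put
\[
B^\varpi=l^\infty(B)\big/\big\{\{x_k\}:\lim_{k\to\varpi}\|x_k\|_{2,S}=0\big\}.
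\]
Let $\Pi$ be the quotient map, and embed $B$ in $B^\varpi$ by constant sequences.
Each sequence $\{\tau_k\}$ in $S$ defines a 2-quasitrace $\Pi(\{x_k\})\mapsto\lim_{k\to\varpi}\tau_k(x_k)$ on $B^\varpi$ of norm at most $L_B$
(see Proposition 3.2 of \cite{Ha}). Let $S_\varpi$ be the set of these. Since the $\tau_k$ can be chosen freely,
\begin{equation}\label{Eunif}
\lim_{k\to\varpi}\ \sup_{\tau\in S}|\tau(x_k)-\tau(y_k)|=\sup_{\tau\in S_\varpi}|\tau(x)-\tau(y)|
\end{equation}
for $x=\Pi(\{x_k\})$ and $y=\Pi(\{y_k\})$. In particular, $x=0$ if $\tau(x^*x)=0$ for all $\tau\in S_\varpi$.

Let $B'$ be the algebra of those $\{x_k\}\in l^\infty(B)$ with $\lim_{k\to\infty}\|x_kb-bx_k\|=0$ for all $b\in B$.
We say that $B$ has \emph{uniform property $\Gamma$} if, for each $n\in\N$, there are mutually orthogonal projections
$p_1,\dots,p_n\in\Pi(B')$ with
\begin{equation}\label{EG}
\tau(p_ib)=\tfrac1n\tau(b)\qquad(b\in B,\ \tau\in S_\varpi,\ 1\le i\le n).
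\end{equation}

For $A$ itself, the property is considered when $QT(A)$ is nonempty and compact. As in \cite{LinG} (see the end of Definition 3.1
and the proof of Theorem 4.3 there), $QT(A)$ is then understood to be a basis of $\wtd{QT}(A)$; see also Remark \ref{Rfree}.
By \ref{DS}, we then have $L_A<\infty$, and the definition above with $B=A$ is that of \cite{LinG}.
\end{df}

The element $q$ in the next proof comes from Lemma 2.4 of \cite{CETWW}. We lift it so that it still acts as a unit wherever $a$ does;
a similar device is used in Section 2 of \cite{ET}.

\begin{lem}\label{Lproj}
Let $B$ be as in \ref{DG}, with uniform property $\Gamma$. For every $a\in B_+^{\bf 1}$ and $\ep>0$, there is $c\in\Her(a)_+^{\bf 1}$ such that
\begin{equation}\label{EP}
\wh a-\ep<\wh c\le\wh{[c]}<\wh a+\ep,\quad\text{and}\quad cx=x\ \text{ for all }x\in\Her(a)\text{ with }ax=x.
\end{equation}
\end{lem}

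\begin{proof}
Choose $n>L_B/\ep$ and $p_1,\dots,p_n$ as in \eqref{EG}. Each $\tau\in S_\varpi$ is linear on the commutative algebra
$C^*(a,p_1,\dots,p_n)$. So $\tau(a^2-\sum_ia^2p_i)=0$ for all such $\tau$, whence $a=\sum_iap_i$.

For $t\in[0,1]$, let $g_i(t)=\min\{1,(nt-i+1)_+\}$. Then $\frac1n\sum_{i=1}^ng_i(t)=t$. Also $\sum_{i=1}^n(g_i-g_i^2)\le\frac14$, since at each point
at most one term is nonzero. Hence the positive contraction
\[
q=\sum_{i=1}^ng_i(a)p_i
\]
satisfies $\tau(q)=\tau(a)$ and $\tau(q-q^2)\le L_B/(4n)$ for all $\tau\in S_\varpi$.
For $r\in\{\frac12,\frac14\}$ we have $|f_r(t)-t|\le4(t-t^2)$ on $[0,1]$. Therefore
\begin{equation}\label{Eq}
|\tau(f_r(q))-\tau(a)|\le L_B/n<\ep\qquad(\tau\in S_\varpi,\ r=\tfrac12,\tfrac14).
\end{equation}

Put $h=a-a^2$. Each function $g_i(t)-t$ vanishes at $0$ and $1$. So $q-a=\sum_i(g_i(a)-a)p_i$ lies in the closure of $hB^\varpi h$, which is
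contained in $\Pi(l^\infty(\Her(h)))$. Thus $q=\Pi(\{a+y_k\})$ with self-adjoint $y_k\in\Her(h)$.
By \eqref{Eunif} and \eqref{Eq}, there is $k$ such that $s=a+y_k\in\Her(a)$ satisfies
\[
|\wh{f_r(s)}-\wh a|<\ep\qquad(r=\tfrac12,\tfrac14).
\]
Put $c=f_{1/2}(s)$. Since $\wh{[c]}\le\wh{f_{1/4}(s)}$, the inequalities in \eqref{EP} hold.
If $ax=x$, then $hx=0$, so $sx=x$ and $cx=f_{1/2}(1)x=x$.
\end{proof}

\begin{lem}\label{Lmat}
\begin{enumerate}
\item[(1)] If $A$ has uniform property $\Gamma$, then so does $M_m(A)$ for every $m\in\N$.
\item[(2)] For every $e\in\Ped(A\otimes\K)_+$, there is an isomorphism from $\Her(e)$ onto a hereditary \SCA\ of some $M_m(A)$ which preserves every
$\tau\in\wtd{QT}(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $M_m(A)^\varpi=M_m(A^\varpi)$. Given $p_1,\dots,p_n$ for $A$, put $P_i=p_i\otimes1_m\in\Pi(M_m(A)')$.
The map $b\mapsto P_ib$ is a homomorphism. So, for $\tau\in S_\varpi$, both $b\mapsto\tau(P_ib)$ and $b\mapsto\tau(b)/n$ are bounded
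2-quasitraces on $M_m(A)$. They agree on $A$, and hence are equal.

(2) Regard the matrix units $e_{i,j}$ as multipliers of $A\otimes\K$. The linear span of $(A\otimes\K)e_{1,1}(A\otimes\K)$ is a dense ideal, so
$e=\sum_{j=1}^mx_je_{1,1}y_j$ for some $x_j,y_j\in A\otimes\K$. Then $e=xy$, where $x=\sum_jx_je_{1,j}$ and $y=\sum_je_{j,1}y_j$.
Put $z=ye$. Then $zz^*\in M_m(A)$, $z^*z\le\|y\|^2e^2$ and $e^4=z^*x^*xz\le\|x\|^2z^*z$.
So $\Her(z^*z)=\Her(e)$, and \ref{Pfacts}(2) applies.
\end{proof}

\begin{df}
We say that $A$ satisfies (P) if, for every $a\in\Ped(A\otimes\K)_+^{\bf 1}$ and $\ep>0$, there is $c\in\Her(a)_+^{\bf 1}$ satisfying \eqref{EP}.
\end{df}

In the next proof, the complement $c$ is that of R\o rdam and Winter (Section 7 of \cite{RW}). The passage from approximate to exact ranks is
the usual one (see \cite{BPT} and Section 5 of \cite{CETW}).

\begin{prop}\label{Psurj}
If $A$ has strict comparison and satisfies {\rm (P)}, then the rank map $\Gamma$ is surjective.
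\end{prop}

\begin{proof}
Let $R$ be the set of functions in $\Aff(S)$ which are uniform limits of ranks. It is closed under sums and uniform limits.
By (P), it contains $\wh a$ for each $a\in\Ped(A\otimes\K)_+^{\bf 1}$, and hence for each $a\in\Ped(A\otimes\K)_+$.

We claim that $f-g\in R$ whenever $f,g\in R$ and $g<f$. Let $0<2\ep<\min_S(f-g)$, and choose $a,b\in(A\otimes\K)_+$ with
$|\wh{[a]}-f|<\ep$ and $|\wh{[b]}-g|<\ep$. Then $b\lesssim a$. By \eqref{Dini}, $g-\ep<\wh{f_\dt(b)}$ for some $\dt>0$.
Choose $w$ with $w^*w=f_{\dt/2}(b)$ and $u:=ww^*\in\Her(a)$. Put
\[
c=(1-u)a(1-u)\quad\text{and}\quad v=wf_\dt(b)w^*.
\]
Then $[v]=[f_\dt(b)]$ and $uv=v$, so $c$ and $v$ are orthogonal elements of $\Her(a)$.
Moreover, $a=a^{1/2}(1-u)^2a^{1/2}+a^{1/2}(2u-u^2)a^{1/2}$. Hence
\[
[c]+[f_\dt(b)]\le[a]\le[c]+[b].
\]
This gives $|\wh{[c]}-(f-g)|<2\ep$, and the claim is proved.

The differences $\wh a-\wh b$, with $a,b\in\Ped(A\otimes\K)_+$, form a linear subspace of $\Aff(S)$ (use direct sums).
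It contains $1=\wh{e_0}$ and separates the points of $S$. Every bounded functional on $\Aff(S)$ has the form
$f\mapsto\alpha f(\tau_1)-\beta f(\tau_2)$ with $\alpha,\beta\ge0$ and $\tau_1,\tau_2\in S$. So this subspace is dense, by the Hahn--Banach theorem.
By the claim, $R$ contains every strictly positive function in $\Aff(S)$.

Now let $h=\sup_nh_n$, where $h_n\in\Aff(S)$ are strictly positive and increasing. Multiplying $h_n$ by $1-2^{-n}$, we may assume that $h_n<h_{n+1}$.
Since $(h_n+h_{n+1})/2\in R$, there is $b_n$ with $h_n<\wh{[b_n]}<h_{n+1}$. By strict comparison, the sequence $\{[b_n]\}$ is increasing.
By \ref{Pfacts}(4), its supremum has rank $h$.
\end{proof}

\begin{prop}\label{Posc}
If $A$ has strict comparison and satisfies {\rm (P)}, then $A$ has tracial approximate oscillation zero and property {\rm (TM)}.
\end{prop}

\begin{proof}
Let $0\ne a\in\Ped(A\otimes\K)_+^{\bf 1}$ and $0<\dt<\|a\|$. Put $L=\sup_S\wh{[a]}<\infty$ and $a_0=(a-\dt)_+$.
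Applying (P) to $f_\dt(a)$, we obtain $c\in\Her(a)_+^{\bf 1}$ with
\begin{equation}\label{Ec}
ca_0=a_0\quad\text{and}\quad\wh{[c]}-\wh c<2\dt.
\end{equation}
In particular, $c\ne0$ and $a_0\le(1-\dt)c$. Put $b=a_0+\dt c$. Then $\dt c\le b\le c$, so $\Her(b)=\Her(c)$ and $\omega(b)\le2\dt$.
Also $\|a-b\|\le\dt$, so $\|a-b\|_{2,S}\le\dt L^{1/2}$. As $\dt$ can be arbitrarily small, $A$ has tracial approximate oscillation zero.

Let $n\in\N$. By Proposition \ref{Psurj}, there is $s\in(A\otimes\K)_+$ with $n\wh{[s]}=(1-\dt)\wh c$. Then $n[s]\le[c]$ by strict comparison.
By \eqref{Dini}, there is $\gamma>0$ with
\begin{equation}\label{Es}
n\,\wh{f_{2\gamma}(s)}>(1-\dt)\wh c-\dt.
\end{equation}
By \ref{Pfacts}(1) and (2), there is a quasitrace preserving embedding $\psi:\Her(f_\gamma(s))\otimes M_n\to\Her(c)$.
Define a completely positive contractive order zero map $\phi:M_n\to\Her(a)$ by $\phi(x)=\psi(f_\gamma(s)\otimes x)$. Put
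\[
u=\phi(1_n),\qquad v=\psi(f_{2\gamma}(s)\otimes1_n),\qquad r=(1-u)a_0^2(1-u).
\]
Since $uv=v$, the elements $r$ and $v$ are orthogonal positive contractions in $\Her(c)$.
So $\wh r\le\wh{[c]}-\wh v<(3+L)\dt$, by \eqref{Ec} and \eqref{Es}. Since $\|a^2-a_0^2\|\le2\dt$, we conclude that
\[
\|a-\phi(1_n)a\|_{2,S}^2=\sup_{\tau\in S}\tau\big((1-u)a^2(1-u)\big)\le(3+L)\dt+2L\dt.
\]
Thus $A$ has property (TM).
\end{proof}

\begin{thm}[Theorem 3.7 of \cite{LinG}]\label{Tmain}
Suppose that a separable simple \CA\ $A$ has nonempty compact $QT(A)$, strict comparison and uniform property $\Gamma$. Then
\begin{enumerate}
\item[(i)] the rank map $\Gamma$ is surjective;
\item[(ii)] $A$ has tracial approximate oscillation zero;
\item[(iii)] $A$ has stable rank one;
\item[(iv)] $A$ has property {\rm (TM)}.
\end{enumerate}
\end{thm}

\begin{proof}
Part (iii) is Theorem \ref{Tsr}. By Lemma \ref{Lmat}(1), Lemma \ref{Lproj} applies to each $M_m(A)$. By Lemma \ref{Lmat}(2), $A$ therefore satisfies (P).
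So (i), (ii) and (iv) follow from Propositions \ref{Psurj} and \ref{Posc}.
\end{proof}

\begin{rem}\label{Rfree}
For a separable non-elementary simple \CA\ with strict comparison and $\wtd{QT}(A)\ne\{0\}$, conditions (i)--(iv) are known to be equivalent
(Corollary 1.2 of \cite{LinS}, which uses \cite{Th20}, \cite{APRT} and \cite{FL}).
If one quotes this, then Theorem \ref{Tsr} shows that all four always hold.
In particular, Theorem \ref{Tmain} remains true when $A$ also has unbounded quasitraces, so that $QT(A)$ is not a basis of the cone.
This remark is not used elsewhere in the note.
\end{rem}

\section{Hereditary uniform property $\Gamma$}

\begin{df}[Definition 4.1 of \cite{LinG}]
We say that $A$ has \emph{hereditary uniform property $\Gamma$} if $\Her(e)$ has uniform property $\Gamma$, in the sense of \ref{DG}, for every nonzero
$e\in\Ped(A\otimes\K)_+$. In \cite{LinG}, the set $\overline{QT(\Her(e))}^w$ is used in place of $S$. By \ref{DS}, this makes no difference.
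\end{df}

The next result is Theorem 4.3 of \cite{LinG} with the assumption of strict comparison removed.
We follow Lin's idea of cutting down the $p_i$ by approximate projections. Lemma \ref{Lproj} provides ones which form an approximate identity in norm,
so centrality is preserved automatically.

\begin{thm}\label{Ther}
A separable simple \CA\ $A$ with nonempty compact $QT(A)$ and uniform property $\Gamma$ has hereditary uniform property $\Gamma$.
\end{thm}

\begin{proof}
By Lemma \ref{Lmat}, it suffices to treat $D=\Her(e)$, where $0\ne e\in B_+$ and $B=M_m(A)$ has uniform property $\Gamma$.
Lemma \ref{Lproj}, applied to $f_{1/(2k)}(e)$, gives $c_k\in D_+^{\bf 1}$ with
\[
c_kf_{1/k}(e)=f_{1/k}(e)\quad\text{and}\quad\wh{[c_k]}-\wh{c_k}<1/k.
\]
So $c_kb\to b$ and $bc_k\to b$ in norm for all $b\in D$. Moreover, $\|c_k-c_k^2\|_{2,S}^2\le1/k$, because $(t-t^2)^2\le1-t$ on $(0,1]$.

Fix $n$, take $p_1,\dots,p_n$ for $B$ as in \eqref{EG}, and lift them to sequences $\{p_i^{(j)}\}_j\in B'$ of positive contractions.
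Let $\{b_l\}$ be a dense sequence in $D$. For each $k$, the set of those $j$ which satisfy
\begin{gather*}
\|[p_i^{(j)},c_k]\|<1/k,\qquad\|[p_i^{(j)},b_l]\|<1/k,\qquad\|p_i^{(j)}p_{i'}^{(j)}-\dt_{i,i'}p_i^{(j)}\|_{2,S}<1/k,\\
\sup_{\tau\in S}|\tau(p_i^{(j)}b_l)-\tfrac1n\tau(b_l)|<1/k
\end{gather*}
for all $i,i'\le n$ and $l\le k$ belongs to $\varpi$. Choose $j(k)$ in this set, and put $q_i^{(k)}=c_kp_i^{(j(k))}c_k\in D$.

In $B^\varpi$, the elements $\Pi(\{p_i^{(j(k))}\}_k)$ are mutually orthogonal projections which commute with the projection $\Pi(\{c_k\})$.
Hence the $q_i=\Pi(\{q_i^{(k)}\}_k)$ are mutually orthogonal projections in $D^\varpi\subset B^\varpi$.
For $b\in D$, the three sequences $q_i^{(k)}b$, $bq_i^{(k)}$ and $p_i^{(j(k))}b$ differ by sequences which tend to zero in norm.
So $q_i\in\Pi(D')$. By the norm continuity of quasitraces, $\tau(q_ib)=\frac1n\tau(b)$ for all $b\in D$ and $\tau\in S_\varpi$.
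\end{proof}

\begin{thm}[cf.\ Theorems 4.8 and 4.9 of \cite{LinG}]\label{Tmain2}
Conclusions {\rm (i)--(iv)} of Theorem \ref{Tmain} hold for every separable simple \CA\ $A$ with $\wtd{QT}(A)\ne\{0\}$, strict comparison and
hereditary uniform property $\Gamma$.
\end{thm}

\begin{proof}
Lemma \ref{Lproj} with $B=\Her(a)$ gives (P). Apply Theorem \ref{Tsr} and Propositions \ref{Psurj} and \ref{Posc}.
\end{proof}

We finish with the application to nuclear \CA s. By the recent preprints \cite{Th26} and \cite{EHSSTW} (see also \cite{OAI}),
strict comparison alone already implies condition (2) below; we do not use this.

\begin{thm}[Theorem 4.10 of \cite{LinG}]\label{TZ}
For a stably finite, separable, non-elementary, nuclear, simple \CA\ $A$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] strict comparison together with hereditary uniform property $\Gamma$;
\item[(2)] $\Z$-stability;
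\item[(3)] finite nuclear dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\wtd{QT}(A)\ne\{0\}$, and quasitraces are traces \cite{Ha}. Conditions (2) and (3) are equivalent by \cite{W}, \cite{Ti}, \cite{CETWW} and \cite{CE}.

Under either (1) or (2), $A$ has strict comparison and a surjective rank map. For (1) this is Theorem \ref{Tmain2}; for (2) see \cite{R04} and
Theorem 6.6 of \cite{ERS}. Choose $e$ with $\wh{[e]}=1/2$ on $S$. Then $e\lesssim e_0$. By Theorem \ref{Tsr}, $A$ has stable rank one, so the class $[e]$
has a representative in $\Her(e_0)\subset\Ped(A)$ (Theorem 3 of \cite{CEI}). Take $e$ to be this representative, and put $B=\Her(e)$.
The tracial state space of $B$ is the compact basis $2S$, and $B\otimes\K\cong A\otimes\K$ by \cite{Br}.
Both $\Z$-stability \cite{TW} and hereditary uniform property $\Gamma$ are invariant under stable isomorphism.

If (1) holds, then $B$ has uniform property $\Gamma$. Being nuclear, it is uniformly McDuff (Theorem 4.6 of \cite{CETW}).
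With strict comparison, this implies that $B$ is $\Z$-stable, by the non-unital form of the Matui--Sato theorem (Proposition 4.4 of \cite{CLS}).
If (2) holds, then $B$ is $\Z$-stable with compact tracial state space, and so has uniform property $\Gamma$ (Proposition 2.3 of \cite{CETWW}).
Theorem \ref{Ther}, applied to $B$, gives (1).
\end{proof}

\end{document}
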